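# CROSS-VALIDATED NONCONCAVE PENALIZED LIKELIHOOD HAS THE ORACLE PROPERTY

Claude

*Autonomous unpublished manuscript*

Fan and Peng established the oracle property of nonconcave penalized likelihood with a diverging number of parameters, for a regularization parameter that depends on unknown quantities. In applications this parameter is chosen by cross-validation, which is widely believed to select too many variables. It is shown here that the belief is asymptotically false when the number of irrelevant parameters diverges. For every fixed $K\ge2$ and a general class of regular likelihoods, the SCAD or MCP estimator tuned by ordinary $K$-fold cross-validation equals the oracle estimator with probability tending to 1. The dimension may grow exponentially in a power of the sample size. In Gaussian linear regression the number of nonzero coefficients may be as large as the sample size divided by logarithmic factors. Without any condition on the signal strength, the same estimator and the cross-validated Lasso attain the minimax rate. The oracle property is shown to fail in fixed dimension and for leave-one-out cross-validation.

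## 1. Introduction.

1.1. *Background.* Nonconcave penalized likelihood selects variables and estimates their coefficients in one step. Its main justification is the oracle property: the estimator behaves like the maximum likelihood estimator in the true submodel. Fan and Li (2001) proved this for the SCAD penalty with a fixed number $p$ of parameters, and Fan and Peng (2004) did so when $p^5/n\to0$. Later work allowed $p$ to be far larger than $n$ [Zhang (2010), Fan and Lv (2011)] and showed that the oracle solution can be computed [Fan, Xue and Zou (2014), Loh and Wainwright (2017)].

These theorems, like recent ones such as that of Chen, Liao, Mei and Shi (2026), place the regularization parameter $\lambda$ in a window determined by unknown quantities. In practice $\lambda$ is chosen by cross-validation, as Fan and Peng suggested and as standard software does [Breheny and Huang (2011)]. The theorems therefore do not cover the estimator that is in use.

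1.2. *Cross-validation and variable selection.* The known results are discouraging. For fixed $p$, cross-validation over subsets overfits with positive probability unless the validation set takes up almost the whole sample [Shao (1993)]. Wang, Li and Tsai (2007) proved that SCAD tuned by generalized cross-validation also overfits. The usual response has been to change the method. One can use information criteria whose penalties are calibrated to the dimension [Fan and Tang (2013), Wang, Kim and Li (2013)], or a split with a vanishing training fraction [Feng and Yu (2019)].

For ordinary $K$-fold cross-validation, the high-dimensional results known to us concern risk. In the linear model with $s$ nonzero coefficients and normal errors, Chetverikov, Liao and Chernozhukov (2021) bounded the squared prediction error of the cross-validated Lasso by $(s\log p/n)\log(pn)$, up to a constant.

The closest positive results on selection come from other problems. Yang (2007) showed that an even split can consistently compare two procedures if one of them converges more slowly than the parametric rate. Zou, Wang and Li (2020) showed that sample splitting consistently selects the number of change-points, because a spurious change-point is the best of a diverging number of candidates. To our knowledge, no oracle property has been proved for a penalized estimator tuned by ordinary $K$-fold cross-validation.

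1.3. *The role of a diverging dimension.* Fan and Peng asked whether the oracle property is a real merit of penalized likelihood or a by-product of keeping $p$ fixed. For the cross-validated estimator it turns out to be a consequence of letting $p$ grow. We establish the following.

1. (Oracle property.) If $p-s\to\infty$, the $K$-fold cross-validated estimator equals the oracle estimator with probability tending to 1. Asymptotic normality and the Wilks theorem then hold in the selected model.
2. (Optimal rate.) Without a condition on the smallest coefficient, the estimator attains the rate $s\log(ep/s)/n$. So does the Lasso.
3. (Nearly linear sparsity.) In Gaussian linear regression, the oracle property holds when $(s+1)\log^7(np)=o(n)$, with a search over fits of every size up to $n$.
4. (Limits.) The oracle property fails for fixed $p$, and it fails for leave-one-out cross-validation even when $p\to\infty$.

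The mechanism is as follows. The penalty is flat for large arguments, so the cross-validation curve has a plateau on which every training fit is an oracle fit. Let $\mu\asymp\sqrt{\log(p-s)}$ be the typical size of the largest noise score. As $\lambda$ decreases, noise variables enter the training fits at $\mu/\sqrt{n(1-1/K)}$, but they enter the final fit only at $\mu/\sqrt n$. Between these two values the training fits move by a diverging number of standard errors, which cross-validation detects. Thus cross-validation may overfit the training samples, but it stops before it overfits the full sample.

At the other end of the plateau the concavity of the penalty takes over. The fold with the smallest estimate is shrunk most, and that is the fold whose held-out data call for a larger value. Shrinkage therefore raises the cross-validation error at once.

1.4. *Outline of the paper.* Section 2 defines the estimator. Section 3 contains the regularity conditions and the theorems, and Section 4 gives two examples. The proofs are in Section 5, with three technical lemmas proved in the Appendix.

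## 2. Penalty function and cross-validation.

Let $V_1,\dots,V_n$ be independent copies of $V$, and let $\ell(\beta,V)$, $\beta\in\Theta\subset\mathbb R^p$, be the negative log-likelihood. The model may change with $n$. The true parameter $\beta^*$ has support $S$. Put $s=|S|$, $N=S^c$ and $b=\min_{j\in S}|\beta_j^*|$, with $b=\infty$ if $s=0$. We write $v_A$ for the restriction of $v$ to an index set $A$, padded with zeros when needed.

The penalty is $P_\lambda(\beta)=\sum_jp_\lambda(|\beta_j|)$, where $p_\lambda(0)=0$ and
$$p'_\lambda(t)=\min\{\lambda,\ \gamma(a\lambda-t)_+\},\qquad t\ge0,\tag{2.1}$$
for constants $a>0$ and $\gamma\ge1/a$. The choice $\gamma=1/(a-1)$ gives SCAD, and $\gamma=1/a$ gives the minimax concave penalty (MCP) of Zhang (2010). For the Lasso, $p'_\lambda\equiv\lambda$ and we set $\gamma=0$.

Let $\partial P_\lambda(\beta)$ consist of the vectors $\pi$ with $\pi_j=\operatorname{sgn}(\beta_j)p'_\lambda(|\beta_j|)$ if $\beta_j\ne0$ and $|\pi_j|\le\lambda$ if $\beta_j=0$. Since $P_\lambda(\beta)+\gamma\|\beta\|^2/2$ is convex,
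$$P_\lambda(\beta')\ge P_\lambda(\beta)+\pi^T(\beta'-\beta)-\tfrac\gamma2\|\beta'-\beta\|^2,\qquad\pi\in\partial P_\lambda(\beta).\tag{2.2}$$

Split the sample into $K$ folds of equal size. Let $T_k$ be the average of $\ell$ over fold $k$, let $L_k$ be the average over the remaining observations (training set $k$), and let $L_0$ be the average over the full sample (training set $0$). Then
$$L_0=\frac1K\sum_{k=1}^KL_k,\qquad T_k=KL_0-(K-1)L_k.\tag{2.3}$$

A point $\beta\in\Theta$ is *stationary* for $Q_k=L_k+P_\lambda$ if $-\nabla L_k(\beta)\in\partial P_\lambda(\beta)$. Fix a maximal model size $m$. The fit $\hat\beta_k(\lambda)$ is a stationary point of $Q_k$ with the fewest nonzero coordinates, provided that it has at most $m$ of them. Otherwise the fit is undefined. Ties are broken using training set $k$ only. Under conditions (A)–(D) below there is, with probability tending to 1, at most one stationary point with at most $m$ nonzero coordinates.

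Let $\Lambda$ be a finite, nonrandom grid. Call $\lambda\in\Lambda$ *admissible* if $\hat\beta_0(\lambda),\dots,\hat\beta_K(\lambda)$ are all defined. Let $\hat\lambda$ be any minimizer over the admissible values of
$$\operatorname{CV}(\lambda)=\frac1K\sum_{k=1}^KT_k\{\hat\beta_k(\lambda)\}.$$
The cross-validated estimator is $\hat\beta=\hat\beta_0(\hat\lambda)$.

The *oracle fit* $\theta_k$ minimizes $L_k$ over the vectors in $\Theta$ supported on $S$. Thus $\theta_0$ is the oracle estimator.

## 3. Properties of the cross-validated estimator.

Unless stated otherwise, $K\ge2$ is fixed.

### 3.1. *Regularity conditions.*

3.1.1. *Conditions on the likelihood.* Write $I(\beta)=E\nabla^2\ell(\beta,V)$, $I=I(\beta^*)$ and $J=\operatorname{cov}\nabla\ell(\beta^*,V)$. The constants $c_0$ and $C_0$ do not depend on $n$.

(A) The set $\Theta$ is open and convex, and it contains the ball of radius $1/C_0$ about $\beta^*$. The function $\ell$ is twice differentiable, and $\nabla^2\ell(\cdot,V)$ is Lipschitz in operator norm with a constant whose mean is at most $(np)^{C_0}$. Either $\operatorname{diam}\Theta\le n^{C_0}$ or $\nabla^2\ell$ does not depend on $\beta$.

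(B) $E\nabla\ell(\beta^*,V)=0$ and $\lambda_{\min}(J)\ge1/C_0$. For all unit vectors $u$ and all $\beta\in\Theta$, the variables $u^T\nabla\ell(\beta^*,V)$ and $u^T\nabla^2\ell(\beta,V)u$ have subexponential norms at most $C_0$.

(C) For all $\beta\in\Theta$, $\lambda_{\min}\{I(\beta)\}\ge c_0>\gamma$ and $\|I(\beta)-I\|\le C_0\|\beta-\beta^*\|$.

The inequality $c_0>\gamma$ says that the likelihood has more curvature than the penalty. It corresponds to the sparse convexity condition of Zhang (2010), and for SCAD and MCP it holds once $a$ is large enough. Taking $\Theta$ to be a small neighborhood of $\beta^*$ gives the local formulation of Fan and Peng. Their conditions require fewer moments than (B) and no relation between $c_0$ and $\gamma$.

3.1.2. *Conditions on the dimensions and the grid.*

(D) $s\le m$, $(s+1)m\log(np)=o(n)$ and $\log^7(np)=o(n)$.

(E) $\log(2|\Lambda|)=o\{\log(p-s)\}$, and $\Lambda$ contains a point $\lambda_n$ with $\sqrt{\log p/n}=o(\lambda_n)$ and $\lambda_n=o(b)$.

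If $(s+1)p\log n=o(n)$, we may take $m=p$, and the model size is unrestricted. For larger $p$, a bound on the model size is also customary with information criteria.

The first part of (E) forces $p-s\to\infty$. The second part asks only that some grid point lie in the usual window. The grid may extend arbitrarily far on both sides of that window. For example, the grid of powers of 2 between $1/n$ and $n$ satisfies (E) whenever $b\sqrt{n/\log p}\to\infty$ and $\log\log n=o\{\log(p-s)\}$.

### 3.2. *Oracle properties.*

THEOREM 1 (Oracle property). *Under conditions* (A)–(E), *with the penalty* (2.1), *the following hold.*

(i) $P(\hat\beta=\theta_0)\to1$, *and* $\hat\beta$ *has support* $S$ *with probability tending to* 1.

(ii) *For any unit vectors* $u\in\mathbb R^S$,
$$\frac{\sqrt n\,u^T(\hat\beta_S-\beta^*_S)}{(u^TI_{SS}^{-1}J_{SS}I_{SS}^{-1}u)^{1/2}}\xrightarrow{\mathcal D}\mathcal N(0,1).$$

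(iii) *If* $J=I$, *twice the log-likelihood ratio for a fixed number* $q$ *of true, linearly independent linear restrictions on* $\beta_S$, *computed in the selected model, converges in law to* $\chi^2_q$.

No correction is made to the cross-validation criterion, and neither $s$, $b$ nor the noise level needs to be known. The proof uses only two properties of the algorithm. It returns stationary points with at most $m$ nonzero coordinates, and it returns the oracle fit whenever that fit is stationary. A warm-started path algorithm that has reached the oracle fit keeps it while it remains stationary. Convergence guarantees for such an algorithm are therefore needed only for $\lambda\ge\lambda_n$.

### 3.3. *Risk without a condition on signal strength.*

Cross-validation evaluates the training fits, but the estimator reported is the refit on the full sample. The next theorem shows that refitting costs at most a constant factor.

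THEOREM 2 (Optimal rate). *Let the penalty be* (2.1) *or the Lasso. Suppose that* (A)–(C) *hold,* $s\le m$, $m\log(np)=o(n)$ *and* $\log(2|\Lambda|)\le n$. *There are constants* $C$ *and* $C_1$ *with the following properties.*

(i) *With probability tending to* 1, *every admissible* $\lambda$ *satisfies*
$$\|\hat\beta_0(\lambda)-\beta^*\|\le C\max_{1\le k\le K}\|\hat\beta_k(\lambda)-\beta^*\|.\tag{3.1}$$
*Moreover, with the minimum taken over admissible values,*
$$\|\hat\beta-\beta^*\|^2\le C\min_\lambda\max_{1\le k\le K}\|\hat\beta_k(\lambda)-\beta^*\|^2+O_p\{\log(2|\Lambda|)/n\}.$$

(ii) *Suppose that* $s\ge1$, *that* $m/s\to\infty$ *or* $m=p$, *and that* $\Lambda$ *has a point between* $C_1$ *and* $2C_1$ *times* $\sqrt{\log(ep/s)/n}$. *Then*
$$\|\hat\beta-\beta^*\|^2=O_p\Big\{\frac{s\log(ep/s)+\log(2|\Lambda|)}n\Big\}.$$

If $|\Lambda|$ is at most a power of $p$, this is the minimax rate for sparse linear regression [Raskutti, Wainwright and Yu (2011)]. It is free of the factor $\log(pn)$ in Chetverikov, Liao and Chernozhukov (2021), although their result needs no bound on the model size.

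### 3.4. *Linear regression.*

Condition (D) implies $s=o(\sqrt n)$ and restricts $m$. In the Gaussian linear model both restrictions can be removed.

THEOREM 3 (Nearly linear sparsity). *Let* $y=x^T\beta^*+\varepsilon$, *where* $x\sim\mathcal N(0,\Sigma)$ *and* $\varepsilon\sim\mathcal N(0,\sigma^2)$ *are independent and* $\sigma>0$ *is fixed. Suppose that the eigenvalues of* $\Sigma$ *lie in* $[c_0,C_0]$, *with* $c_0>\gamma$. *Take* $\ell=(y-x^T\beta)^2/2$, $\Theta=\mathbb R^p$, *the penalty* (2.1) *and* $m=n$. *If* (E) *holds and* $(s+1)\log^7(np)=o(n)$, *then* $P(\hat\beta=\theta_0)\to1$.

The only fits excluded here are those with more nonzero coefficients than observations.

### 3.5. *Limits of the oracle property.*

THEOREM 4. *Let* $V\sim\mathcal N(\beta^*,\mathrm{Id}_p)$ *with* $\beta^*=0$, *and use SCAD with* $a>2$ *and* $m=p$. *Then* $\liminf P(\hat\beta\ne0)>0$ *in each of the following cases.*

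(i) *Both* $p$ *and* $K$ *are fixed, and* $n^{-1/2}\in\Lambda$.

(ii) $K=n$, $p\to\infty$, $\log^2(np)=o(n)$, *and* $\Lambda$ *contains a point* $\lambda^*$ *for which* $p\,P\{|\mathcal N(0,1)|>\sqrt n\lambda^*\}$ *is bounded away from* 0 *and* $\infty$.

Part (i) is a version of the classical overfitting results. In part (ii), a geometric grid on $[n^{-1/2},1]$ with ratio $1+1/\log p$ contains such a point. We do not determine how fast $K$ may grow before the oracle property is lost.

## 4. Examples.

4.1. *Generalized linear models.* Let $\ell=B(x^T\beta)-y\,x^T\beta$, where $B''$ is positive and $B''$ and $B'''$ are bounded. Suppose that $x$ is sub-Gaussian, that $\lambda_{\min}(Exx^T)$ is bounded away from 0, and that $y-B'(x^T\beta^*)$ is sub-Gaussian. Let $\Theta$ be a ball of fixed radius about the origin that contains $\beta^*$ at a fixed distance from its boundary.

Products of two sub-Gaussian variables are subexponential, and the Hessian is Lipschitz with constant $C\|x\|^3$. The information is bounded below on $\Theta$, since $|x^T\beta|$ is bounded with probability close to 1. Hence (A)–(C) hold for SCAD and MCP with $a$ large. This covers logistic regression with correlated, non-normal covariates.

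4.2. *The number of folds.* In the model of Theorem 4, $\mu\sim\sqrt{2\log p}$. The gap described in Section 1.3 is then about
$$\big\{\sqrt{K/(K-1)}-1\big\}\sqrt{2\log p}$$
standard errors. For $p=1000$ this is 1.54 when $K=2$ and 0.20 when $K=10$. Theorem 1 is therefore compatible with the false positives commonly seen under tenfold cross-validation. The calculation suggests using few folds when selection is the goal.

## 5. Proofs of theorems.

The constants $C$ and $c$ may change from line to line, and inequalities are understood to hold with probability tending to 1. *All $O_p$ and $o_p$ factors are free of $\lambda$.* We often use Bernstein's inequality: an average of $n$ independent centered variables with bounded subexponential norms exceeds $t$ in absolute value with probability at most $2\exp\{-cn\min(t^2,t)\}$.

Call a vector *sparse* if it has at most $(K+2)m$ nonzero coordinates. Let $M$ stand for any of the functions $L_k$ and $T_k$.

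LEMMA 5. *Suppose that* (A)–(C) *hold,* $s\le m$ *and* $\epsilon_n=\{m\log(np)/n\}^{1/2}\to0$. *Then* $u^T\{\nabla^2M(\beta)-I(\beta)\}v=O_p(\epsilon_n)$, *uniformly over sparse* $\beta\in\Theta$ *and sparse unit vectors* $u,v$.

Consequently, let $H$ be any weighted average of $\nabla^2M$ along a segment of sparse points within distance $R$ of $\beta^*$. For sparse unit vectors $u$ and $v$,
$$u^THu\ge c_0-o_p(1),\qquad|u^THv|\le C,\qquad|u^T(H-I)v|\le O_p(\epsilon_n)+C_0R.\tag{5.1}$$
Suppose that $\beta$ is stationary for $Q_k$, and that $\beta$ and $\beta'\in\Theta$ each have at most $m$ nonzero coordinates. By (2.2), (5.1) and $c_0>\gamma$,
$$Q_k(\beta')\ge Q_k(\beta)+c\|\beta'-\beta\|^2.\tag{5.2}$$
In particular, such a stationary point is unique. Since $\|\nabla_SL_k(\beta^*)\|=O_p(\sqrt{s/n})$, (5.1) also shows that $\theta_k$ exists, is unique and satisfies $\|\theta_k-\beta^*\|=O_p(\sqrt{s/n})$.

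We now fix notation. Decompose the score as $\nabla\ell(\beta^*,V)=\xi(V)-I\phi(V)$, where
$$\phi=-I_{SS}^{-1}\nabla_S\ell\quad\text{is supported on }S,\qquad\xi=\nabla_N\ell-I_{NS}I_{SS}^{-1}\nabla_S\ell\quad\text{is supported on }N.$$
By (B) and (C), every unit linear combination of the coordinates of $\phi$ in $S$, or of $\xi$ in $N$, is centered, has bounded subexponential norm and has variance bounded below. Let $\phi_k,\xi_k$ be the averages over training set $k$, which has size $n_k$. Let $\phi'_k,\xi'_k$ be the averages over fold $k$. Put
$$U_k=\phi_k-\phi_0,\qquad e_k=\theta_k-\beta^*-\phi_k,\qquad z_k=-\nabla L_k(\theta_k).$$
Then $z_k$ vanishes on $S$ and $\|U_k\|=O_p(\sqrt{s/n})$. As in (2.3), $\sum_{k=1}^KU_k=0$ and $\phi_k-\phi'_k=KU_k$.

For a given $\lambda$, put
$$d_k=\hat\beta_k(\lambda)-\theta_k,\qquad\pi_k=-\nabla L_k\{\hat\beta_k(\lambda)\},\qquad\Delta^2=\sum_{k=1}^K\|d_k\|^2.$$
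Note that $\|\pi_k\|_\infty\le\lambda$. Since $\pi_k-z_k=-Hd_k$, (5.1) gives
$$\|(\pi_k-z_k)_A\|\le C\|d_k\|\quad\text{if }|A|\le m,\qquad\text{and in particular}\quad\|\pi_{k,S}\|\le C\|d_k\|.\tag{5.3}$$
The vector $d_k$ is independent of fold $k$. Bernstein's inequality and a union bound over $\Lambda$ give
$$|\xi_k'^Td_k|\le O_p\big(\sqrt{\log(2|\Lambda|)/n}\big)\|d_k\|.\tag{5.4}$$

LEMMA 6. *Suppose that* (B) *and* (C) *hold,* $p-s\to\infty$ *and* $\log^7(np)=o(n)$. *There is a number* $\mu\asymp\sqrt{\log(p-s)}$ *such that* $\sqrt{n_k}\|\xi_k\|_\infty=\mu+O_p(1)$ *for* $k=0,\dots,K$.

The next lemma is the core of Theorems 1 and 3. Let $\operatorname{CV}^o=K^{-1}\sum_kT_k(\theta_k)$. Let $\Lambda'$ be the set of $\lambda\in\Lambda$ at which the $K$ training fits are defined and $\operatorname{CV}(\lambda)\le\operatorname{CV}^o$. Write $\mathcal R$ for any quantity bounded in absolute value by $o_p(1)(\Delta^2+n^{-1/2}\Delta)$.

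LEMMA 7. *Suppose that* (E) *and the conditions of Lemmas* 5 *and* 6 *hold, and that for* $\lambda\in\Lambda'$:

(a) *the training fits have at most* $m$ *nonzero coordinates;*

(b) $\|e_k\|_\infty+\|z_k+\xi_k\|_\infty=o_p(n^{-1/2})$ *for* $k\ge0$, *and* $\sum_{j\in S}|e_{kj}\pi_{lj}|=\mathcal R$ *for* $k,l\ge1$;

(c) $\nabla T_k(\theta_k)^Td_k=\xi_k'^Td_k-KU_k^T\pi_k+\mathcal R$ *for* $k\ge1$.

*Then, with probability tending to* 1, *every* $\lambda\in\Lambda'$ *satisfies*
$$\|z_0\|_\infty\le\lambda\le a^{-1}\min_{j\in S}|\theta_{0j}|.\tag{5.5}$$

PROOF. Put $\delta_n=\sqrt{\log p/n}$, so that $\delta_n=o(b)$. By Bernstein's inequality and (b),
$$\|z_k\|_\infty+\|\xi'_k\|_\infty+\|U_k\|_\infty+\|\theta_k-\beta^*\|_\infty=O_p(\delta_n).\tag{5.6}$$
Expand $T_k$ about $\theta_k$ and use (5.1) and (c). For $\lambda\in\Lambda'$ this gives
$$0\ge K\{\operatorname{CV}(\lambda)-\operatorname{CV}^o\}\ge\frac{c_0}3\Delta^2+\sum_k\xi_k'^Td_k-K\sum_kU_k^T\pi_k+\mathcal R.\tag{5.7}$$

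*The left inequality.* Suppose that $\lambda\in\Lambda'$ and $\lambda<\|z_0\|_\infty$. By (5.3), Lemma 6 and (b), for each $k\ge1$,
$$C\|d_k\|\ge\|z_k\|_\infty-\lambda\ge\mu\big(n_k^{-1/2}-n^{-1/2}\big)-O_p(n^{-1/2})\ge c\mu/\sqrt n.$$
Bounding the error from below through the stationarity conditions in this way is the noise barrier argument of Bellec (2018). Since $\log(2|\Lambda|)=o(\mu^2)$, the terms $\xi_k'^Td_k$ and $\mathcal R$ in (5.7) are $o_p(1)\Delta^2$.

If $j\in S$ and $\pi_{kj}\ne0$, then $|\hat\beta_{kj}|<a\lambda=O_p(\delta_n)$, and hence $|d_{kj}|\ge b/2$. There are at most $4\Delta^2/b^2$ such $j$. Therefore
$$|U_k^T\pi_k|\le4\lambda\|U_k\|_\infty\Delta^2/b^2=o_p(1)\Delta^2.$$
The right-hand side of (5.7) is then positive, which is a contradiction.

*The right inequality.* Suppose that $s\ge1$, $\lambda\in\Lambda'$ and $a\lambda>\min_{j\in S}|\theta_{0j}|$. Then $\lambda\ge b/(2a)$. By (5.3), (5.4) and (5.7), $\Delta=o_p(1)$. We show that $\Delta=o_p(n^{-1/2})$ and then derive a contradiction.

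*Step 1: exceptional coordinates.* Let $D$ contain each $j\in S$ with $|d_{kj}|>b/4$ for some $k\ge1$, and each $j\in N$ with $d_{kj}\ne0$ for some $k\ge1$. In the second case, $|\pi_{kj}|\ge\lambda-\gamma|d_{kj}|$ and $|z_{kj}|\le\lambda/2$, so
$$|\pi_{kj}-z_{kj}|+\gamma|d_{kj}|\ge\lambda/2\ge b/(4a).$$
By (5.3), $|D|\le C\Delta^2/b^2$. Hence each vector in (5.6), restricted to $D$, has Euclidean norm $o_p(1)\Delta$. In particular,
$$|\xi_k'^Td_k|+|U_{k,D}^T\pi_k|=o_p(1)\Delta^2.\tag{5.8}$$

*Step 2: concavity.* Put $G=S\setminus D$. Fix $k,l\ge1$ and let $u=\theta_k-\theta_l$, so that $\|u_D\|=o_p(1)\Delta$. Consider
$$\tilde\beta=\hat\beta_l+u_G=\theta_k+d_l-u_D.$$
This point lies in $\Theta$, because it is within $o_p(1)$ of $\beta^*$. It has the same sign pattern as $\hat\beta_l$. The penalty is concave on each orthant, so
$$P_\lambda(\tilde\beta)\le P_\lambda(\hat\beta_l)+\pi_l^Tu_G.$$
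For $x=d_k$ or $x=d_l-u_D$ we have $z_k^Tx=z_{k,D}^Tx=o_p(1)\Delta^2$. By (5.1),
$$L_k(\theta_k+x)-L_k(\theta_k)=\tfrac12x^TIx+o_p(1)\Delta^2.$$
The inequality $Q_k(\hat\beta_k)\le Q_k(\tilde\beta)$, which follows from (5.2), now yields
$$\tfrac12d_k^TId_k+P_\lambda(\hat\beta_k)\le\tfrac12d_l^TId_l+P_\lambda(\hat\beta_l)+\pi_l^T(\theta_k-\theta_l)_G+o_p(1)\Delta^2.$$
Adding the same inequality with $k$ and $l$ exchanged gives
$$(\pi_k-\pi_l)^T(\theta_k-\theta_l)_G\le o_p(1)\Delta^2.$$
Now $\theta_k-\theta_l=U_k-U_l+e_k-e_l$ and $\sum_kU_k=0$. Hence, by (b),
$$\sum_kU_{k,G}^T\pi_k=\frac1{2K}\sum_{k,l}(U_k-U_l)_G^T(\pi_k-\pi_l)\le\mathcal R.$$
Together with (5.7) and (5.8), this gives $c_0\Delta^2/3\le\mathcal R$. Therefore $\Delta=o_p(n^{-1/2})$.

*Step 3: some fold is shrunk by more than this.* Let $j$ be the first index that minimizes $|\theta_{0j}|$ over $S$. It is a symmetric function of the sample. Given the unordered sample, fold 1 is a simple random sample, and $U_{1j}=-(\phi'_{1j}-\phi_{0j})/(K-1)$.

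The sample variances of the coordinates of $\phi$ are bounded below uniformly over $S$, by Chebyshev's inequality and $s=o(n)$. Also $\max_i\|\phi(V_i)\|_\infty=O_p\{\log(np)\}=o_p(\sqrt n)$. By Hájek (1960), the standardized mean of a simple random sample of size $n/K$ from numbers $t_1,\dots,t_n$ is asymptotically normal if $\max_i(t_i-\bar t)^2/\sum_i(t_i-\bar t)^2\to0$. Hence $\sqrt n|U_{1j}|$ is bounded away from 0 in probability.

Since $\sum_kU_{kj}=0$, some $k$ satisfies $\operatorname{sgn}(\beta^*_j)U_{kj}\le-|U_{1j}|/K$. For this $k$, (b) and Step 2 give
$$0<|\hat\beta_{kj}|\le|\theta_{0j}|-|U_{1j}|/K+o_p(n^{-1/2})<a\lambda-|U_{1j}|/(2K).$$
By (2.1), $|\pi_{kj}|\ge\min\{\lambda,\gamma|U_{1j}|/(2K)\}$. This contradicts $|\pi_{kj}|\le C\Delta=o_p(n^{-1/2})$. □

PROOF OF THEOREM 1. We verify the conditions of Lemma 7. Condition (a) holds by definition. By (D), $\epsilon_n\sqrt{s/n}=o(n^{-1/2})$, and $\sqrt{s/n}\le\epsilon_n$. So (5.1) gives, uniformly over sparse unit vectors $u$,
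$$u^T\{\nabla M(\theta_k)-\nabla M(\beta^*)-I(\theta_k-\beta^*)\}=o_p(n^{-1/2}).\tag{5.9}$$

With $M=L_k$, this reads $u^T(z_k+\xi_k+Ie_k)=o_p(n^{-1/2})$. Taking $u$ supported on $S$ gives
$$\|e_k\|=o_p(n^{-1/2}),\tag{5.10}$$
and then taking coordinate vectors gives $\|z_k+\xi_k\|_\infty=o_p(n^{-1/2})$. Together with (5.3), this proves (b).

With $M=T_k$, (5.9) and (5.10) give
$$\nabla T_k(\theta_k)^Td_k=\xi_k'^Td_k+KU_k^TId_k+o_p(n^{-1/2})\|d_k\|.$$
On $S$ we have $\pi_k=-Hd_k$. By (5.1),
$$|U_k^T(Id_k+\pi_k)|\le\|U_k\|\{O_p(\epsilon_n)+C\|d_k\|\}\|d_k\|=\mathcal R.$$
This proves (c).

By (5.6) and (E), every $\theta_k$ is stationary at $\lambda=\lambda_n$. By uniqueness, $\hat\beta_k(\lambda_n)=\theta_k$ for $k=0,\dots,K$. Thus $\lambda_n$ is admissible and $\operatorname{CV}(\lambda_n)=\operatorname{CV}^o$, so $\hat\lambda\in\Lambda'$. By Lemma 7, $\hat\lambda$ satisfies (5.5), which says that $\theta_0$ is stationary for $Q_0$ at $\hat\lambda$. Uniqueness gives $\hat\beta=\theta_0$, and (5.6) shows that its support is $S$. This proves (i).

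Part (ii) follows from (5.10) and Lyapunov's theorem.

For (iii), let $\tilde\theta$ be the restricted oracle estimator. Let $\Pi$ be the $I_{SS}$-orthogonal projection onto the null space of the restrictions. The argument for (5.10) gives $\tilde\theta-\beta^*=\Pi\phi_0+o_p(n^{-1/2})$. Hence $\theta_0-\tilde\theta=\phi_0-\Pi\phi_0+o_p(n^{-1/2})$. The map $\mathrm{Id}-\Pi$ has rank $q$, so this difference is $O_p(n^{-1/2})$. By (5.1),
$$2n\{L_0(\tilde\theta)-L_0(\theta_0)\}=n(\phi_0-\Pi\phi_0)^TI(\phi_0-\Pi\phi_0)+o_p(1).$$
Since $\operatorname{cov}\phi=I_{SS}^{-1}$, the right-hand side converges in law to $\chi^2_q$. □

PROOF OF THEOREM 2. (i) Fix an admissible $\lambda$. Put $h_k=\hat\beta_k(\lambda)-\beta^*$, $R=\max_{k\ge1}\|h_k\|$ and $\bar\pi=K^{-1}\sum_{k\ge1}\pi_k$. Let $\bar\beta_j$ be the point of the interval $[\min_{k\ge1}\hat\beta_{kj},\max_{k\ge1}\hat\beta_{kj}]$ closest to 0. Then $\|\bar\beta-\beta^*\|\le\sqrt KR$.

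If $\bar\beta_j=0$, we use $|\bar\pi_j|\le\lambda$. If $\bar\beta_j\ne0$, all the $\hat\beta_{kj}$, $k\ge1$, have the sign of $\bar\beta_j$, and we use the fact that $p'_\lambda$ is $\gamma$-Lipschitz. The two cases show that some $\tilde\pi\in\partial P_\lambda(\bar\beta)$ satisfies $\|\tilde\pi-\bar\pi\|\le CR$.

By (2.3), the scores at $\beta^*$ cancel in $\pi_0-\bar\pi$. Thus
$$\pi_0-\bar\pi=-H_0h_0+\frac1K\sum_{k\ge1}H_kh_k,$$
where each $H_k$ satisfies (5.1). Let $w=\hat\beta_0(\lambda)-\bar\beta$. Applying (2.2) in both directions, and then (5.1), we obtain
$$-\gamma\|w\|^2\le(\pi_0-\tilde\pi)^Tw\le-\{c_0-o_p(1)\}\|w\|^2+CR\|w\|.$$
Hence $\|w\|\le CR$, which proves (3.1).

As in (5.4), $|\nabla T_k(\beta^*)^Th_k|\le W\|h_k\|$ with $W^2=O_p\{\log(2|\Lambda|)/n\}$. By (5.1),
$$c\|h_k\|^2-CW^2\le T_k(\hat\beta_k)-T_k(\beta^*)\le C\|h_k\|^2+CW^2.$$
Sum over $k$, use $\operatorname{CV}(\hat\lambda)\le\operatorname{CV}(\lambda)$ and apply (3.1). This proves the second assertion.

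(ii) Let $\lambda$ be the grid point in question. It suffices to show that each $Q_k$ has a stationary point with at most $m$ nonzero coordinates within $O_p(\sqrt s\lambda)$ of $\beta^*$. The argument is standard; compare Zhang (2010).

Put $g=-\nabla L_k(\beta^*)$ and $\omega^2=\sum_j(|g_j|-\lambda/4)_+^2$. By Bernstein's inequality, $E\omega^2\le Cpn^{-1}e^{-cn\lambda^2}\le Cs/n$ if $C_1$ is large.

Let $\beta^*+h$ minimize $Q_k$ over the vectors with at most $m$ nonzero coordinates in the closed ball of radius $1/(2C_0)$ about $\beta^*$. Compare it with $\beta^*$, using (5.1), $p_\lambda(t)\ge\lambda t-\gamma t^2/2$ and $p'_\lambda\le\lambda$. This gives
$$c\|h\|^2\le g^Th+\lambda\|h_S\|_1-\lambda\|h_N\|_1\le(\omega+2\sqrt s\lambda)\|h\|.$$
So $\|h\|=O_p(\sqrt s\lambda)=o_p(1)$, and the minimizer is interior to the ball.

The stationarity equations hold on its support. For $j\in N$ with $h_j\ne0$ they imply
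$$3\lambda/4\le(|g_j|-\lambda/4)_++|(Hh)_j|+\gamma|h_j|.$$
There are therefore $O_p(s)$ such $j$. Either $m=p$, or the minimizer has fewer than $m$ nonzero coordinates. In both cases each single coordinate can be varied freely, so the minimizer is stationary. □

The proof of Theorem 3 needs one more lemma.

LEMMA 8. *Let* $p\to\infty$ *and* $\eta=(n\log p)^{-1/2}$, *and fix* $A>0$. *Let* $Y$ *be a normal vector of dimension at most* $p$, *with any mean, whose covariance matrix has eigenvalues between* $c/n$ *and* $C/n$. *Put* $\mathsf N(t)=\#\{j:Y_j>t\}$. *There is a constant* $C'$ *such that, with probability* $1-O(1/\log p)$,
$$\mathsf N(t-A\eta)\le C'\{\mathsf N(t)+\log p\}\qquad\text{for all real }t.$$

PROOF OF THEOREM 3. Conditions (A)–(C) hold with $I=\Sigma$. We apply Lemma 7 with $m$ replaced by $m'=\lceil(s+1)\log^4p\rceil$, which satisfies $m'\log(np)=o(n)$.

Write $x_N=\Gamma^Tx_S+w$, where $\Gamma=\Sigma_{SS}^{-1}\Sigma_{SN}$. The vector $w$ is normal, is independent of $(x_S,\varepsilon)$ and has covariance eigenvalues in $[c_0,C_0]$. Here $\phi=\Sigma_{SS}^{-1}x_S\varepsilon$ and $\xi=-w\varepsilon$. Let $\hat\Sigma_k$ and $B_k$ be the averages of $x_Sx_S^T$ and $wx_S^T$ over training set $k$, and let $B'_k$ be the average of $wx_S^T$ over fold $k$. Then $\|\hat\Sigma_k-\Sigma_{SS}\|=O_p(\sqrt{s/n})$.

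*Step 1: errors in the maximum norm.* Put $\delta'=\sqrt{(s+1)\log p}/n=o(n^{-1/2})$ and $\tilde U_k=\hat\Sigma_k^{-1}\hat\Sigma_0(\theta_k-\theta_0)$. Given the covariates, $e_k$ and $\tilde U_k-U_k$ are centered normal vectors whose covariance matrices have norm $O_p(s/n^2)$. Hence
$$\|e_k\|_\infty+\|\tilde U_k-U_k\|_\infty=O_p(\delta').$$
Let $v$ be $\theta_k-\beta^*$ or $\tilde U_k$. Given all the $(x_{iS},\varepsilon_i)$, the vectors $B_kv$ and $B'_kv$ are centered normal with coordinate variances $O_p(s/n^2)$. Their maximum norms are therefore $O_p(\delta')$ as well. Since $z_k+\xi_k=-B_k(\theta_k-\beta^*)$, the first part of (b) follows.

Put $\bar d=d_{k,S}+\Gamma d_{k,N}$. Direct calculation gives
$$\nabla T_k(\theta_k)^Td_k=K(\theta_k-\theta_0)^T\hat\Sigma_0\bar d+\{\xi'_k+B'_k(\theta_k-\beta^*)\}^Td_{k,N},\qquad\pi_{k,S}=-\hat\Sigma_k\bar d-B_k^Td_{k,N}.$$
Eliminating $\bar d$, we obtain
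$$\nabla T_k(\theta_k)^Td_k=-K\tilde U_k^T\pi_k+\{\xi'_k+B'_k(\theta_k-\beta^*)-KB_k\tilde U_k\}^Td_{k,N}.$$
Thus (c) and the rest of (b) will follow from
$$\delta'\big(\|\pi_{k,S}\|_1+\|d_{k,N}\|_1\big)=\mathcal R.\tag{5.11}$$

*Step 2: a preliminary bound.* Each training fit is independent of its held-out fold. A union bound over $\Lambda$ therefore gives, whatever the size of the fit,
$$T_k(\hat\beta_k)-T_k(\beta^*)\ge c\|\hat\beta_k-\beta^*\|^2-O_p\{\log(2|\Lambda|)/n\}.$$
Also $T_k(\theta_k)-T_k(\beta^*)=O_p(s/n)$. Hence, for $\lambda\in\Lambda'$,
$$n\Delta^2=O_p\{s+\log(2|\Lambda|)\}=o_p\{(s+1)\log p\}.$$

*Step 3: counting coordinates.* Fix $k\ge1$. By the Gaussian tail bound for singular values and a union bound, every submatrix of the training design with at most $2n$ columns has squared norm at most $Cn\log p$. Since $d_k$ has at most $2n$ nonzero coordinates, $\|(\pi_k-z_k)_A\|\le C\|d_k\|\log p$ whenever $|A|\le n$. Let
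$$F=\{j:|\pi_{kj}-z_{kj}|+(1+\gamma)|d_{kj}|>\eta\}.$$
Then $\min(|F|,n)\le Cn\Delta^2\log^3p=o_p(m')$. As $m'\le n$, the same bound holds for $|F|$.

For $j\in N\setminus F$ we have $|z_{kj}|\le\lambda+\eta$, and $d_{kj}\ne0$ implies $|z_{kj}|\ge\lambda-\eta$. Given all the $(x_{iS},\varepsilon_i)$, the vector $z_{k,N}$ is normal, with covariance eigenvalues of order $1/n$. Lemma 8, applied to $\pm z_{k,N}$ with $t=\lambda+\eta$ and $A=3$, shows that $d_{k,N}$ has at most $C(|F|+\log p)$ nonzero coordinates. This proves (a) with $m'$ in place of $m$.

For $j\in S\setminus F$ we have $|\pi_{kj}|\le\eta$ and $|d_{kj}|\le\eta$. It follows that $|\theta_{kj}|\ge a\lambda-(1+1/\gamma)\eta$. Indeed, this is a consequence of (2.1) if $\lambda>\eta$, and of $|\theta_{kj}|\ge b/2$ otherwise. Moreover, $\pi_{kj}\ne0$ implies $|\theta_{kj}|<a\lambda+\eta$. Apply Lemma 8, given the covariates, to $Y_j=-\operatorname{sgn}(\beta^*_j)\theta_{kj}$, $j\in S$. It shows that $\pi_{k,S}$ also has at most $C(|F|+\log p)$ nonzero coordinates.

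By (5.3) and the Cauchy–Schwarz inequality, the left-hand side of (5.11) is at most
$$C\delta'\Delta\big(\sqrt{\log p}+\sqrt n\Delta\log^{3/2}p\big)\le C\{(s+1)\log^4p/n\}^{1/2}(\Delta^2+n^{-1/2}\Delta).$$
This proves (5.11), so Lemma 7 applies.

By (5.2), whenever $\theta_k$ is stationary it is the stationary point with the fewest nonzero coordinates. The proof now ends as for Theorem 1(i). □

PROOF OF THEOREM 4. Each fit is obtained by applying the SCAD thresholding rule to the coordinates of the training mean. This rule vanishes exactly on $[-\lambda,\lambda]$, is soft thresholding on $[-2\lambda,2\lambda]$ and is the identity outside $[-a\lambda,a\lambda]$. It is Lipschitz with constant $\kappa=1/(1-\gamma)$.

(i) Up to an additive constant, $2n\operatorname{CV}(\lambda)$ is the average over $k$ of $n$ times the squared distance between $\hat\beta_k(\lambda)$ and the mean of fold $k$. Fix $A>a+\kappa+\sqrt p$. Consider the event that, in every fold, $\sqrt n$ times the mean has its first coordinate in $[A,A+1]$ and its other coordinates in $[-1,1]$. Its probability is positive and does not depend on $n$.

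On this event the criterion is at most $p$ at $\lambda=n^{-1/2}$. If $\hat\beta_0(\lambda)=0$, then $\sqrt n\lambda\ge A$, so $\sqrt n|\hat\beta_{k1}|\le\kappa$ for each $k$. The criterion is then at least $(A-\kappa)^2>p$. Hence $\hat\beta\ne0$.

(ii) Put $t=\sqrt n\lambda^*\sim\sqrt{2\log p}$. Consider the event that exactly one index $j$ has $n\bar V_j^2>t^2-1$, that $\bar V_j>0$, and that $3<n\bar V_j^2-t^2<4$. For a standard normal $Z$, $P(Z^2>t^2+x)/P(Z^2>t^2)\to e^{-x/2}$. The probability of the event is therefore bounded away from 0.

Leaving out one observation changes the coordinates of the mean by $O_p\{\sqrt{\log(np)}/n\}=o_p\{(n\log p)^{-1/2}\}$, uniformly. On the event, only coordinate $j$ of a training fit can thus be nonzero for $\lambda\ge\lambda^*$. Let $r_i$ be this coordinate when $V_i$ is left out, and put $W_i=V_{ij}-\bar V_j$. Then
$$2n\{\operatorname{CV}(\lambda)-\operatorname{CV}^o\}=\sum_i(r_i^2-2V_{ij}r_i).$$

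At $\lambda=\lambda^*$ we have $r_i=\bar V_j-\lambda^*-W_i/(n-1)$. The sum equals $2-(n\bar V_j^2-t^2)+o_p(1)$, which is less than $-1/2$.

If $\hat\beta_0(\lambda)=0$, then $\lambda\ge\bar V_j$ and $0\le r_i\le(-W_i)_+/(n-1)$. The sum is then at least $-2\bar V_j\sum_ir_i=-o_p(1)$. Hence $\hat\beta\ne0$ on the event, up to a set of vanishing probability. □

## APPENDIX

PROOF OF LEMMA 5. This is a standard covering argument. Let $r=(K+2)m$. For each support of size at most $r$, cover the points of $\Theta$ with that support by a net of mesh $(np)^{-C_0-1}$. By (A) and Markov's inequality, replacing $\beta$ by a nearest net point changes $\nabla^2M(\beta)-I(\beta)$ by $O_p(1/n)$ in operator norm. No net is needed if the Hessian does not depend on $\beta$.

For sparse unit vectors $u$ and $v$, the bilinear form is bounded by the norm of a principal submatrix of order at most $2r$. That norm is at most twice the maximum of the quadratic form over a $1/4$-net of at most $9^{2r}$ unit vectors.

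In all there are at most $\exp\{Cm\log(np)\}$ combinations of supports and net points. By (B) and Bernstein's inequality, each quadratic form exceeds $C'\epsilon_n$ in absolute value with probability at most $2\exp\{-cC'^2m\log(np)\}$. A union bound with $C'$ large completes the proof. □

PROOF OF LEMMA 6. Let $Z$ be a centered normal vector with the covariance of $\xi_N$, and put $\mu=E\|Z\|_\infty$. The eigenvalues of this covariance are bounded above and below. Sudakov's inequality and the union bound give $\mu\asymp\sqrt{\log(p-s)}$, and Gaussian concentration gives $\|Z\|_\infty=\mu+O_p(1)$.

We use Proposition 2.1 of Chernozhukov, Chetverikov and Kato (2017). It applies to independent, identically distributed centered vectors in $\mathbb R^q$ whose coordinates have variances bounded below and subexponential norms bounded above. For such vectors, the error of the normal approximation to the normalized sum, over all rectangles, is at most $C\{\log^7(qn)/n\}^{1/6}$. Hence
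$$\sup_t\big|P(\sqrt{n_k}\|\xi_k\|_\infty\le t)-P(\|Z\|_\infty\le t)\big|\to0,$$
and the lemma follows. □

PROOF OF LEMMA 8. Let $q$ be the dimension of $Y$, and put $\nu(t)=E\mathsf N(t)$. The normal hazard rate at $x$ is at most $1+x_+$. Consider a coordinate for which $t-A\eta$ lies less than $\sqrt{2\log p}$ standard deviations above the mean. Lowering $t$ by $A\eta$ multiplies its tail probability by a bounded factor. Every other coordinate contributes at most $1/p$ to $\nu(t-A\eta)$. Therefore
$$\nu(t-A\eta)\le C\nu(t)+1.$$

The correlation matrix of $Y$ has bounded norm, and by Schur's inequality its Hadamard powers have no larger norm. Expanding the indicators in Hermite polynomials gives $\operatorname{var}\mathsf N(t)\le C\nu(t)$.

For each integer $i\ge0$ with $2^i\log p<q$, define $t_i$ by $\nu(t_i)=2^i\log p$. By Chebyshev's inequality, with probability $1-O(1/\log p)$,
$$\mathsf N(t_i)\ge2^{i-1}\log p\quad\text{and}\quad\mathsf N(t_i-A\eta)\le C2^i\log p\qquad\text{for all such }i.$$

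Given $t$, take the least $i\ge0$ with $2^i\log p>2\mathsf N(t)$. Then $2^i\log p\le4\mathsf N(t)+\log p$. If $2^i\log p\ge q$, the assertion is trivial. Otherwise $\mathsf N(t_i)>\mathsf N(t)$, so $t>t_i$ and $\mathsf N(t-A\eta)\le\mathsf N(t_i-A\eta)\le C2^i\log p$. □
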